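\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Vr}{\widetilde V}

\title{Limit laws for the genealogy and spatial distribution of the\\ $N$-particle branching random walk with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-particle branching random walk, each of $N$ particles on the real line has two offspring, which make independent jumps, and the $N$ rightmost offspring form the next generation. For non-negative jumps with a regularly varying tail, Penington, Roberts and Talyig\'as showed that the genealogy is star-shaped and that most particles are close to the leftmost one on the scale of the largest jumps. We allow jumps of both signs, with no condition on the left tail, and identify the limit laws behind these statements. The rescaled coalescence time converges to a functional of the stairs process of B\'erard and Maillard. Without any rescaling, the ancestral lines of a sample become independent uniform rays in the binary tree. We determine the shape of the bulk on its own space scale, which is a random power of $N$, and find the exact condition on the left tail for a Pareto limit with explicit normalisation. Finally, a sample has a star-shaped genealogy if and only if its size is $o(\log N)$.
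\end{abstract}

\section{Introduction}

\subsection{The $N$-BRW model}
The $N$-particle branching random walk ($N$-BRW) describes a population of constant size under selection. Its state is a collection of $N$ points of $\R$, called particles. In one time step each particle is replaced by two offspring, each displaced from the parent by an independent copy of a random variable $X$, and the $N$ leftmost of the $2N$ offspring are then removed. We write $\X_1(s)\le\dots\le\X_N(s)$ for the positions at time $s$ and $(i,s)$ for the particle at $\X_i(s)$. Particle $(N,s)$ is the \emph{leader}.

Our only standing assumption concerns the right tail of $X$:
\begin{equation}\label{eq:tail}
\prob(X>x)=\frac1{h(x)}\quad(x\ge0),\qquad \lim_{x\to\infty}\frac{h(rx)}{h(x)}=r^\alpha\quad(r>0),
\end{equation}
for some $\alpha>0$. B\'erard and Maillard \cite{BM} and Penington, Roberts and Talyig\'as \cite{PRT} studied this model when $X\ge0$. Both papers expect negative jumps to make little difference, and both leave this unproved. Here $X$ is real-valued and its left tail may be arbitrarily heavy.

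\subsection{Time and space scales}
With $h^{-1}(z):=\inf\{x\ge0:h(x)>z\}$, the scales of \cite{PRT} are
\[
\ell_N:=\lceil\log_2N\rceil,\qquad a_N:=h^{-1}(2N\ell_N).
\]
A family that doubles at each step needs $\ell_N$ steps to reach size $N$, and the largest jump made in the population during that time is of order $a_N$. We will see that $a_N$ is not the width of the bulk of the population. That width is $a_N^{\theta+o(1)}$, where $\theta\in(0,1)$ is random and is determined by the genealogy.

\subsection{The main result (in words)}
Theorem 2.1 of \cite{PRT} says the following for $X\ge0$ and $t>4\ell_N$, with probability close to one. All but $o(N)$ particles at time $t$ are within $o(a_N)$ of the leftmost. A sample of fixed size descends from the leader at some time $T\in[t-2\ell_N,t-\ell_N]$, and its ancestral lines have separated by time $T+k_N$ for any $k_N\to\infty$.

We extend this to every jump law satisfying \eqref{eq:tail} and to all $t\ge(2+c)\ell_N$, $c>0$, and we turn each of the bounds into a limit theorem. Write $t-T=(1+\theta)\ell_N$.
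\begin{itemize}
\item \textbf{Coalescence time:} If $t/\ell_N\to\infty$, then $\theta$ converges in distribution to the time since the last jump of the stationary stairs process. We give a formula for the density of the limit.
\item \textbf{Genealogy:} Followed forwards from time $T$, the lines of a sample choose between the two offspring by independent fair coin tosses. Each line makes its largest jump at a time that is uniform in $[t-\ell_N,T+\ell_N]$.
\item \textbf{Spatial distribution:} Seen from $\X_N(T)$, a sampled particle is distributed like a random walk of $t-T$ steps conditioned to end above an explicit level, of size $a_N^{\theta+o(1)}$. If $\prob(X<-x)=o(1/\log x)$, for instance if $X\ge0$, the rescaled particle cloud converges to the Pareto distribution of index $\alpha$.
\end{itemize}

\subsection{Heuristic picture}
The starting point is the tribe picture of \cite{BM,PRT}. The last particle to take the lead with a jump of order $a_N$ before time $t-\ell_N$ founds a tribe, and this tribe fills the population by time $t$. Let $T$ be its time of birth and $n=t-T$. The tribe would have $2^n\approx N^{1+\theta}$ members at time $t$ if there were no selection. We need to know which $N$ of them survive.

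Suppose for a moment that $X\ge0$, and take $x\approx N^{\theta/\alpha}$. A member of the tribe gets a distance $x$ ahead by a single jump. At time $T+k$ there are on average $2^k/h(x)$ such jumps, each with $2^{n-k}$ descendants at time $t$. So every $k$ contributes the same expected number $2^n/h(x)$, with two exceptions. For $k<\theta\ell_N$ the tribe is too small for such a jump to occur at all. For $k>\ell_N$ selection has stopped its growth, and the contributions decay geometrically. The remaining $2\ell_N-n$ values of $k$ give
\[
\#\{i:\X_i(t)-\X_N(T)>x\}\approx(2\ell_N-n)\,2^n/h(x).
\]
Setting this equal to $N$ locates the leftmost particle, and the dependence on $x$ gives the Pareto law. With a very heavy left tail, a line may need a much larger jump to make up for its negative ones. We then replace $1/h(x)$ by $1/n$ times the probability that an $n$-step random walk exceeds $x$. The values of $k$ still contribute equally, because the steps of the walk are exchangeable.

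\subsection{Optimality of the main result}
Three further results mark the limits of this description.

\medskip\noindent\textbf{Left tail:} The condition $\prob(X<-x)=o(1/\log x)$ is necessary, as well as sufficient, for the Pareto limit with the normalisation found above (Theorem~\ref{thm:pareto}).

\medskip\noindent\textbf{Sample size:} The genealogy remains star-shaped for samples of size $o(\log N)$, and for no larger samples. In a sample of size of order $\log N$, further coalescences appear near time $t-\ell_N$ (Theorem~\ref{thm:sample}).

\medskip\noindent\textbf{Range of times:} For arbitrary initial configurations, the constant $2$ in $t\ge(2+c)\ell_N$ cannot be lowered (Proposition~\ref{prop:range}).

\medskip\noindent We do not treat random offspring numbers. The limiting density of $\theta$ is given as an expectation, and we do not know an elementary expression for it.

\subsection{Related work}
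\subsubsection*{Heavy-tailed jumps with selection}
For $X\ge0$, B\'erard and Maillard \cite{BM} showed that the rescaled trajectory of the leader converges to the stairs process, and deduced the asymptotic speed. We use their representation of this process by heaviest chains, and the regeneration argument of their Proposition 2.1.

The closest result to ours is that of \cite{PRT}, and we borrow several of its ideas. These are the identification of the common ancestor as the last record breaker, the doubling argument of their Lemma 2.4, and the reduction to a bounded number of candidate ancestors. Their Section 5 also brings in jumps of intermediate size, and proves the lower bound $h^{-1}(\delta_1N^\theta\ell_N)$ for $\X_1(t)-\X_N(T)$, with a small constant $\delta_1$. Our heuristic count refines theirs. Their Proposition 2.2 shows that $\theta$ falls in any given subinterval of $(0,1)$ with probability bounded away from zero. As far as we know, the limit laws below are new even for $X\ge0$.

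\subsubsection*{Heavy-tailed jumps without selection}
Durrett \cite{Dur} found the limit law of the maximum of a branching random walk with regularly varying jumps. Stonner \cite{Sto} proved a one-big-jump law of large numbers for exponentially weighted particle counts, when the associated random walk has a regularly varying tail. The moment and change of measure computations that we use are of a standard type; see \cite{Shi}.

\subsubsection*{Light-tailed jumps}
Here the speed has a correction of order $(\log N)^{-2}$, predicted in \cite{BD} and established in \cite{BG}. The genealogy is expected to follow the Bolthausen--Sznitman coalescent on the time scale $(\log N)^3$ \cite{BDMM}. This was proved for branching Brownian motion with absorption in \cite{BBS}.

\subsection{Organisation of the paper}
Section~\ref{sec:result} states the results and reduces the main one to two propositions. Section~\ref{sec:stairs} studies the stairs process. Section~\ref{sec:founder} proves the first proposition, which finds a leader that stays well ahead of its competitors. Section~\ref{sec:tribe} proves the second, which describes the surviving descendants of such a leader. The optimality results are proved in Section~\ref{sec:optimal}, and Section~\ref{sec:glossary} lists the notation.

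\section{Genealogy and spatial distribution result}\label{sec:result}

\subsection{Formal definition of the $N$-BRW}
As in \cite[Section 4.1]{PRT}, we start from $N$ infinite binary trees. The roots are numbered and placed at arbitrary deterministic positions. Every other vertex $u$ carries a jump $\xi_u$, and the jumps are independent copies of $X$. The \emph{line} of $u$ is the path from its root to $u$, the generation of $u$ is $|u|$, and the position $V(u)$ is that of the root plus the sum of the jumps on the line. A vertex counts as its own descendant.

The particles \emph{alive} at time $0$ are the roots. For $s\ge1$, the \emph{offspring} of generation $s$ are the $2N$ children of the particles alive at time $s-1$. The $N$ rightmost offspring are alive at time $s$, with ties broken by the lexicographic order of the vertices. The jumps made by the offspring of generation $s$ are independent copies of $X$, independent of the earlier generations.

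\subsection{Statement of the main result}
From now on we write $\ell=\ell_N$ and $a=a_N$. Unless stated otherwise, $c>0$ is fixed and $t=t_N\ge(2+c)\ell$. The times $t_N$ and the initial configurations are otherwise arbitrary, so all limits are uniform in them. Define
\begin{equation}\label{eq:T}
T:=\max\{s\le t:\text{some particle at time $s$ has more than $3N/4$ descendants alive at time $t$}\},
\end{equation}
with $T:=0$ if there is no such $s$, and put $n:=t-T$ and $\theta:=n/\ell-1$.

We first describe the limit of $\theta$. Let $\Pi$ be a Poisson process on $\R\times(0,\infty)$ with intensity $ds\otimes\alpha x^{-\alpha-1}dx$. An atom $(s,x)$ has \emph{time} $s$ and \emph{weight} $x$. A \emph{chain} is a finite set of atoms whose times are at least $1$ apart. For an interval $I$, let $\Lambda I$ be the supremum of the total weights of the chains with times in $I$. By \cite[Section 1.1]{BM}, $s\mapsto\Lambda(0,s]$ is the stairs process. Its stationary version, and the time since its last jump, are
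\begin{equation}\label{eq:R}
R(s):=\lim_{r\to-\infty}\big(\Lambda(r,s]-\Lambda(r,0]\big),\qquad \Theta:=\inf\{s>0:R(-s)<0\}.
\end{equation}
Lemma~\ref{lem:stationary} shows that these are well defined.

Next we describe the particles. Let $S_j=X_1+\dots+X_j$ be a random walk with steps distributed as $X$. For integers $\ell<j<2\ell$ put
\begin{equation}\label{eq:Phi}
\Phi_j(x):=\frac{2\ell-j}{j}\cdot\frac{2^j}{N}\cdot\prob(S_j>x).
\end{equation}
Fix $k\in\N$. If $(i,t)$ descends from $(N,T)$, let $\omega_i\in\{1,2\}^k$ record which child its line follows in each of the first $k$ steps after time $T$. Let $J_i\in(T,t]$ be the first generation in which this line makes its largest jump after time $T$. Put
\[
U_i:=\frac{J_i-(t-\ell)}{2\ell-n},\qquad Y_i:=\X_i(t)-\X_N(T),\qquad
\nu_{N,k}:=\frac1N\sum_i\delta_{(\omega_i,\,U_i,\,\Phi_n(Y_i))},
\]
where the sum is over the descendants of $(N,T)$. Quantities involving $n$ may be defined arbitrarily when $n\notin(\ell,2\ell)$.

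\begin{thm}\label{thm:main}
Let $X$ be a real-valued random variable satisfying \eqref{eq:tail}. Then, as $N\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item For every $\eta>0$ there is $\gamma>0$ such that, for large $N$, the following has probability at least $1-\eta$. We have $\gamma\le\theta\le1-\gamma$, and at least $N-N^{1-\gamma}$ particles at time $t$ descend from $(N,T)$ and lie within $a^{1-\gamma}$ of the leftmost particle.
\item If $t/\ell\to\infty$, then $\theta$ converges in distribution to $\Theta$. The law of $\Theta$ has the strictly positive, non-increasing density
\[
f(s)=\E\big[\,|R(-1-s)|^{-\alpha}\big],\qquad 0<s<1.
\]
\item For every $k$, the measure $\nu_{N,k}$ converges weakly, in probability, to the uniform distribution on $\{1,2\}^k\times[0,1]\times[0,1]$.
\item $\Phi_n(\X_1(t)-\X_N(T))\to1$ in probability. Both $\X_1(t)-\X_N(T)$ and the distance from a uniformly chosen particle at time $t$ to the leftmost one equal $a^{\theta+o(1)}$, where $o(1)\to0$ in probability.
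\end{enumerate}
\end{thm}

By (c), the triples $(\omega_i,U_i,\Phi_n(Y_i))$ of a uniform sample of fixed size $M\ge2$ are asymptotically independent and uniform, and independent of $\theta$. In particular the most recent common ancestor of the sample lives at time $T+K$, where $\prob(K\ge j)\to2^{-j(M-1)}$. Hence (a) and (c) contain \cite[Theorem 2.1]{PRT}. Since $\Phi_n$ is monotone, (c) also gives
\[
\sup_{x\in\R}\Big|\tfrac1N\#\{i:\X_i(t)>\X_N(T)+x\}-\min\{1,\Phi_n(x)\}\Big|\to0\quad\text{in probability.}
\]

We now state the three optimality results. Let
\begin{equation}\label{eq:b}
b:=h^{-1}\big((2\ell-n)2^n/N\big).
\end{equation}

\begin{thm}\label{thm:pareto}
Under \eqref{eq:tail} the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\prob(X<-x)\log x\to0$ as $x\to\infty$.
\item $(\X_1(t)-\X_N(T))/b\to1$ in probability.
\item For every $x>0$, $\ \frac1N\#\{i:\X_i(t)>\X_N(T)+xb\}\to\min\{1,x^{-\alpha}\}$ in probability.
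\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sample}
Assume \eqref{eq:tail}, and sample $M=M_N$ distinct particles uniformly at time $t$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $M=o(\ell)$, and let $k_N\le\ell$ be integers with $k_N-3\log_2M\to\infty$. With probability tending to one, all the sampled particles descend from $(N,T)$, and no two have a common ancestor at time $T+k_N$.
\item For $\eps\in(0,1)$, let $q_N(\eps)$ be the probability that some two of the sampled particles have a common ancestor at time $\lfloor t-(1+\eps)\ell\rfloor$. If $\liminf M/\ell>0$, then $\inf_\eps\liminf_Nq_N(\eps)>0$. If $M/\ell\to\infty$, then $q_N(\eps)\to1$.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:main}(a), the gap between $T$ and $t-\ell$ is of order $\ell$. So in case (b) the genealogy is not star-shaped.

\begin{prop}\label{prop:range}
Let $1<\tau<2$ and $t=\lfloor\tau\ell\rfloor$. There are initial configurations for which the probability that two uniformly chosen particles at time $t$ have any common ancestor tends to $1/2$.
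\end{prop}

\subsection{Notation and standard facts}
Intervals of generations are understood to contain only integers, and $|I|$ is the number of integers in $I$. We write $o_\prob(1)$ for a quantity tending to zero in probability. An event $\Ee$ holds \emph{with high probability} (whp) if $\prob(\Ee)\to1$, and \emph{whp on} $\I$ if $\prob(\I\setminus\Ee)\to0$. Convergence in probability on $\I$ is defined in the same way.

We use the following properties of $h$ as $z\to\infty$ \cite[Proposition 1.3.6, Theorems 1.5.2 and 1.5.12]{BGT}:
\begin{equation}\label{eq:h}
h(z)=z^{\alpha+o(1)},\qquad h(h^{-1}(z))\sim z,\qquad h(z')/h(z)\to r^\alpha\ \text{ if }z'/z\to r\in(0,\infty).
\end{equation}
Thus $a=N^{1/\alpha+o(1)}$ and $2N\ell/h(ra)\to r^{-\alpha}$. We also use the Mecke formula \cite[Theorem 4.1]{LP}: if $\Pi$ is a Poisson process with intensity $\mathrm m$, then $\E\sum_{\pi\in\Pi}F(\pi,\Pi)=\int\E F(\pi,\Pi+\delta_\pi)\,\mathrm m(d\pi)$ for measurable $F\ge0$.

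\subsection{Reformulation}
Let $0<\delta<1/2$. The leader at time $s$ is \emph{$\delta$-isolated} if, in every generation $r\in(s,t]$, at most $N^{1-\delta}$ offspring that do not descend from it lie in $[\X_N(s)-\delta a,\infty)$. We call $s\ge1$ a \emph{$\delta$-founding time} if
\begin{itemize}
\item $(1+\delta)\ell\le t-s\le(2-\delta)\ell$, and
\item the leader at time $s$ has just made a jump larger than $\delta a$, and is $\delta$-isolated.
\end{itemize}
A $\delta$-founding time is also $\delta'$-founding for $\delta'<\delta$.

\begin{prop}\label{prop:founder}
\begin{enumerate}[label=(\roman*)]
\item For every $\eta>0$ there is $\delta>0$, depending only on $\eta$, $c$ and the law of $X$, such that for large $N$ a $\delta$-founding time exists with probability at least $1-\eta$.
\item If $t/\ell\to\infty$, then for every open $B\subseteq\R$,
\[
\lim_{\delta\to0}\liminf_{N\to\infty}\prob\big(\text{there is a $\delta$-founding time $s$ with }(t-s)/\ell-1\in B\big)\ge\prob(\Theta\in B).
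\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:tribe}
Fix $\delta$, and suppose now that $(1+\delta)\ell\le t\le(2-\delta)\ell$. Let $\I$ be the event that the leader at time $0$ is $\delta$-isolated. Then whp on $\I$, we have $T=0$ and the event in Theorem~\ref{thm:main}(a) occurs with $\gamma=\delta/3$. Moreover, the convergences in Theorem~\ref{thm:main}(c) and (d) hold in probability on $\I$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Ee$ be an event concerning an $N$-BRW up to a final time, and possibly a sample taken at that time. Let $\Ee_s$ be the same event for our process restarted at time $s$, with final time $t$. The probability that some offspring of generation $s$ makes a jump larger than $\delta a$ is at most $2N/h(\delta a)\sim\delta^{-\alpha}/\ell$. A union bound over $s$ and the Markov property therefore give, for large $N$,
\begin{equation}\label{eq:transfer}
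\prob(\text{$\Ee_s$ occurs for some $\delta$-founding time $s$})\le2\delta^{-\alpha}\sup\prob(\I\cap\Ee).
\end{equation}
The supremum is over all initial configurations and all final times in $[(1+\delta)\ell,(2-\delta)\ell]$.

Both of these are arbitrary in Proposition~\ref{prop:tribe}, so its error probabilities tend to zero uniformly. Hence, whp, every $\delta$-founding time equals $T$, and the conclusions of Proposition~\ref{prop:tribe} hold on the event that such a time exists. Parts (a), (c) and (d) now follow from Proposition~\ref{prop:founder}(i). Proposition~\ref{prop:founder}(ii) gives $\liminf\prob(\theta\in B)\ge\prob(\Theta\in B)$ for all open $B$, which is the convergence in (b). The density is computed in Lemma~\ref{lem:stationary}.
\end{proof}

\section{The stairs process}\label{sec:stairs}

\subsection{General initial conditions}
A \emph{profile} is a non-decreasing function $g:[-1,\infty)\to[-\infty,0]$ that vanishes on $[0,\infty)$. The \emph{value} of a chain with times in $(0,\infty)$ is its total weight plus $g(s_1-1)$, where $s_1$ is its earliest time. The empty chain has value $0$. For $\sigma>0$ let $R^g(\sigma)$ be the supremum of the values of the chains with times in $(0,\sigma]$, and let $R^g=g$ on $[-1,0]$. Then $R^g$ is non-decreasing. It is finite on $[0,\infty)$, because a chain has at most one atom in each time interval $(j,j+1]$.

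For an atom $\pi=(s,x)$ with $s>0$, the supremum of the values of the chains ending at $\pi$ is $Q(\pi):=R^g(s-1)+x$. So $R^g(\sigma)$ is the larger of $0$ and the supremum of $Q$ over the atoms with times in $(0,\sigma]$.

\begin{lemma}\label{lem:gap}
Fix a profile $g$ and $\tau>1$. Almost surely there are an atom $\pi^*=(\sigma^*,x^*)$ with $\tau-1<\sigma^*<\tau$, and a number $\delta_0>0$, such that $Q(\pi^*)=R^g(\tau)$ and every chain with times in $(0,\tau+\delta_0]$ that avoids $\pi^*$ has value at most $R^g(\tau)-\delta_0$.
\end{lemma}

\begin{proof}
Suppose that $\sigma>0$ and $R^g(\sigma)>R^g(\sigma-1)\vee0$. An atom with time in $(0,\sigma]$ whose $Q$-value exceeds the midpoint of these two numbers has weight at least half their difference. There are only finitely many such atoms, so the supremum defining $R^g(\sigma)$ is attained. For fixed $\sigma$ there is almost surely no atom at time $\sigma$, and then $R^g$ is constant on a left neighbourhood of $\sigma$.

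We claim that for each fixed $\sigma>0$, almost surely, $R^g$ is constant on a left neighbourhood of $\sigma$ and $R^g(\sigma+1)>R^g(\sigma)$. The second statement follows from the first, because there are atoms with times arbitrarily close to $\sigma+1$ on its left. For $\sigma\le1$, either $R^g$ vanishes on $[0,\sigma]$ or the previous paragraph applies. For $\sigma>1$, the claim for $\sigma-1$ shows that the previous paragraph applies. The claim follows by induction.

In particular $R^g(\tau)>R^g(\tau-1)\ge0$. So $R^g(\tau)=Q(\pi^*)$ for an atom $\pi^*$, whose time must lie in $(\tau-1,\tau)$. Almost surely, distinct atoms have distinct finite $Q$-values. This follows from the Mecke formula: the weight of the later atom would have to lie in a countable set determined by the earlier atoms. As only finitely many $Q$-values exceed the midpoint above, there is $R'\in[0,R^g(\tau))$ that bounds $Q$ at all other atoms with times in $(0,\tau]$.

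Let $\delta_0<\sigma^*+1-\tau$, and consider a chain with times in $(0,\tau+\delta_0]$ that avoids $\pi^*$. If it is empty or ends by time $\tau$, its value is at most $R'$. Otherwise its value is at most $R^g(\tau+\delta_0-1)\le R'$ plus the largest weight with time in $(\tau,\tau+\delta_0]$. That weight tends to zero with $\delta_0$.
\end{proof}

Write $\Theta^g_\tau:=\tau-\sigma^*$. By the lemma, $\Theta^g_\tau=\inf\{s>0:R^g(\tau-s)<R^g(\tau)\}$.

\subsection{The stationary process}
\begin{lemma}\label{lem:stationary}
The limit in \eqref{eq:R} exists almost surely. As $\tau\to\infty$, the law of $\Theta^g_\tau$ converges to that of $\Theta$ in total variation, uniformly in $g$. The variable $\Theta$ lies in $(0,1)$ and has the density $f$ of Theorem~\ref{thm:main}(b).
\end{lemma}

\begin{proof}
Call an atom $(s,x)$ \emph{dominant} if $x>2$ and all other atoms with times in $(s-1,s+1)$ have weight at most $1$. A chain that avoids a dominant atom can be made heavier by inserting that atom and deleting the at most two atoms that conflict with it. Hence, if $(s,x)$ is dominant and $\sigma\ge s$,
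\begin{align*}
\Lambda(r,\sigma]&=\Lambda(r,s-1]+x+\Lambda[s+1,\sigma]&&\text{for }r\le s-2,\\
R^g(\sigma)&=R^g(s-1)+x+\Lambda[s+1,\sigma]&&\text{if }s\ge2.
\end{align*}
The events that there is a dominant atom with time in $(3j+1,3j+2)$, for $j\in\mathbb Z$, are independent and have the same positive probability. So the limit in \eqref{eq:R} exists, and the sequence is eventually constant. Also, outside an event whose probability is exponentially small in $\tau$, there is a dominant atom with time in $[2,\tau-2]$. Then every $R^g$ has the same increments as $R$ on $[\tau-2,\tau]$. Since $\Pi$ is invariant under time shifts, this proves the convergence in total variation, and shows that $\Theta\in(0,1)$.

Now take $g=0$ and $\tau>2$. An atom $(\tau-s,x)$ with $0<s<1$, when added to $\Pi$, becomes $\pi^*$ exactly when $R^0(\tau-1-s)+x>R^0(\tau)$. Here $R^0$ is computed without the added atom. By the Mecke formula and a time shift, $\Theta^0_\tau$ has density
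\[
s\mapsto\E\big[(\Lambda(-\tau,0]-\Lambda(-\tau,-1-s])^{-\alpha}\big].
\]
The difference inside the expectation is at least the largest weight with time in $(-s,0]$. The $(-\alpha)$th power of that weight is exponentially distributed with mean $1/s$. Dominated convergence, for $s$ in compact subsets of $(0,1)$, shows that $\Theta$ has density $f$. Finally $|R(-1-s)|$ is finite and non-decreasing in $s$, so $f$ is positive and non-increasing.
\end{proof}

\section{Proof of Proposition~\ref{prop:founder}: finding an isolated leader}\label{sec:founder}

\subsection{Growth in the presence of negative jumps}
The next lemma replaces the deterministic doubling property that holds when $X\ge0$. Let $q:=\prob(X<-\ell)$, so that $q\to0$.

\begin{lemma}\label{lem:growth}
Fix $A,\eps>0$. Suppose that at least $z\ge1$ particles lie in $[x,\infty)$ at time $0$. With probability tending to one, uniformly in $x$, $z$ and the configuration,
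\[
\X_1(r)\ge x-A\ell^2\qquad\text{for all }r\in[\log_2(N/z)+\eps\ell,\,A\ell].
\]
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $(2-\kappa)^{1+\eps}\ge2$. Let $z_j$ be the number of particles in $[x-j\ell,\infty)$ at time $j$. Given the past, the probability that more than $\kappa z_j$ of their $2z_j$ children make jumps below $-\ell$ is at most $(4q^\kappa)^{z_j}$. If this does not happen, then $z_{j+1}\ge\min\{N,(2-\kappa)z_j\}$. So $z_j\ge\min\{N,(2-\kappa)^jz\}$ for all $j\le A\ell$, outside an event of probability at most
\[
\sum_{j\le A\ell}(4q^\kappa)^{\min\{N,(2-\kappa)^j\}}\to0.
\]
For $r$ in the stated range we have $r\ge(1+\eps)\log_2(N/z)$, and hence $z_r=N$.
\end{proof}

\subsection{Coupling with the stairs process}
Translate the initial configuration so that $\X_N(0)=0$. Its profile $g_N$ is defined, for $\sigma\in[-1,0]$, by letting $a\,g_N(\sigma)$ be the position of the $\lceil N^{-\sigma}\rceil$th particle from the right. By Helly's theorem, any sequence of profiles has a subsequence that converges to a profile $g$ at all continuity points of $g$ in $(-1,\infty)$. Here $[-\infty,0]$ carries its usual compact topology.

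\begin{lemma}\label{lem:coupling}
Let $\tau>1$ and $t=\lfloor(\tau+1)\ell\rfloor$. Suppose that $g_N\to g$ in the above sense, along some sequence $N\to\infty$. Then the $N$-BRWs and $\Pi$ can be constructed on one probability space so that, almost surely, there is $\delta>0$ for which $\delta$-founding times $s_N$ exist for all large $N$, and satisfy $(t-s_N)/\ell-1\to\Theta^g_\tau$.
\end{lemma}

\begin{proof}
Let $A=\tau+2$. Call a jump \emph{large} if it exceeds $a/\ell^2$, which has probability $N^{-1+o(1)}$. In this proof we only consider offspring of generations at most $A\ell$.

\medskip\noindent\emph{Step 1: good events.} For fixed $\eps$ with $1/\eps\in\N$, each of the following holds whp.
\begin{enumerate}[label=(E\arabic*)]
\item At most $N^\eps$ offspring make large jumps.
\item Any two large jumps on the line of an offspring are more than $(1-\eps)\ell$ generations apart.
\item For $s\le(1-\eps)\ell$, no offspring of generation $s$ that makes a large jump descends from one of the $\lfloor N^{1-\eps-s/\ell}\rfloor$ rightmost initial particles.
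\item $\X_1(r)\ge a\,g_N(r/\ell-1-2\eps)-A\ell^2$ for all $r\in[2\eps\ell,A\ell]$.
\item If an offspring $u$ makes a jump larger than $\eps a$, then $\X_1(r)\ge V(u)-A\ell^2$ for all $r\in[|u|+(1+\eps)\ell,A\ell]$.
\end{enumerate}
Indeed, the expected number of offspring making large jumps is $N^{o(1)}$, which gives (E1). Each of them has at most $2^{(1-\eps)\ell+1}$ descendants in the next $(1-\eps)\ell$ generations, whose jumps are independent of the past. So (E2) fails with probability at most $N^{-\eps+o(1)}$. The same bound holds for (E3), which concerns at most $2N^{1-\eps}$ vertices in each generation.

For (E4), apply Lemma~\ref{lem:growth} with $z=\lceil N^{-\sigma}\rceil$ for each $\sigma\in\{-1,-1+\eps,\dots,0\}$. Given $r$, use the largest such $\sigma$ with $\sigma\le r/\ell-1-\eps$. For (E5), apply Lemma~\ref{lem:growth} with $z=1$ to the leader of each generation in which a jump larger than $\eps a$ occurs. The expected number of these generations is bounded.

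By a diagonal argument, (E1)--(E5) hold whp for some sequence $\eps=\eps_N\to0$.

\medskip\noindent\emph{Step 2: the coupling.} Let $\Pi_N$ consist of the points $(|u|/\ell,\xi_u/a)$, over all offspring $u$ with $\xi_u>0$. The jumps of the offspring form an i.i.d.\ array, and $2N\ell\,\prob(X>xa)\to x^{-\alpha}$. By the Poisson limit theorem for such arrays \cite[Proposition 3.21]{Res}, $\Pi_N$ converges in distribution to $\Pi$ in the vague topology on $[0,A]\times(0,\infty]$. By Skorokhod's representation theorem we may assume that, almost surely, $\Pi_N\to\Pi$ and (E1)--(E5) hold for all large $N$. The rest of each $N$-BRW is then sampled from its conditional law.

Almost surely, no two atoms of $\Pi$ have times exactly $1$ apart, none has time $0$ or $A$, and $g$ is continuous at $s-1$ whenever $s>0$ is the time of an atom. We fix such a realisation and take $\pi^*$ and $\delta_0$ from Lemma~\ref{lem:gap}. Decreasing $\delta_0$, we may assume that $x^*>\delta_0$ and $\tau-1+\delta_0<\sigma^*<\tau-\delta_0$. Let $v_N$ be the offspring whose point in $\Pi_N$ converges to $\pi^*$.

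\medskip\noindent\emph{Step 3: lower bound.} We show that
\begin{equation}\label{eq:lower}
\liminf V(v_N)/a\ge R^g(\tau).
\end{equation}
Take a chain $(s_1,x_1),\dots,(s_k,x_k)=\pi^*$ of finite value, listed in order of time. Let $u_1,\dots,u_k=v_N$ be the corresponding offspring. The parent of $u_1$ is alive, so by (E4) its position is at least $a(g(s_1-1)-o(1))$. Since $s_{i+1}-s_i>1$, (E5) shows that the parent of $u_{i+1}$ has position at least $V(u_i)-A\ell^2$. So $\liminf V(v_N)/a$ is at least the value of the chain. The supremum of these values is $Q(\pi^*)=R^g(\tau)$.

\medskip\noindent\emph{Step 4: upper bound.} Let $u_N$ be any offspring that does not descend from $v_N$ and has no large jump on its line after generation $(\tau+\delta_0)\ell$. We show that
\begin{equation}\label{eq:upper}
\limsup V(u_N)/a\le R^g(\tau)-\delta_0.
\end{equation}
Let $(s_i^N,x_i^N)$, $1\le i\le k$, be the points of $\Pi_N$ given by the large jumps on its line, in order of time. By (E2) their times are more than $1-\eps_N$ apart, so $k$ is bounded. The other jumps on the line add up to at most $Aa/\ell$. Using (E3) to bound the position of the root, we get
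\[
V(u_N)/a\le g_N(s_1^N+\eps_N-1)+\sum_ix_i^N+A/\ell,
\]
where the first term is replaced by $0$ if $k=0$.

Pass to a subsequence along which $k$ is constant and all these points converge. The limit points of positive weight form a chain of $\Pi$ with times in $(0,\tau+\delta_0]$. This chain avoids $\pi^*$, because $u_N$ does not descend from $v_N$. If the chain is non-empty and has earliest time $s$, then $\lim s_1^N\le s$, so the first term above has upper limit at most $g(s-1)$. If it is empty, the first term is at most $0$. Thus the upper limit of $V(u_N)/a$ is at most the value of the chain, and Lemma~\ref{lem:gap} gives \eqref{eq:upper}.

\medskip\noindent\emph{Step 5: conclusion.} Put $\delta=\delta_0/2$ and let $N$ be large. Consider an offspring in $[V(v_N)-\delta a,\infty)$ that does not descend from $v_N$. By \eqref{eq:lower} and \eqref{eq:upper}, its line has a large jump after generation $(\tau+\delta_0)\ell$. So there is no such offspring in generation $s_N:=|v_N|$, and $v_N$ is the leader. By (E1), the number of such offspring in any generation up to $t$ is at most $N^{\eps_N}2^{t-(\tau+\delta_0)\ell}\le N^{1-\delta}$. Since $s_N/\ell\to\sigma^*$ and $\xi_{v_N}/a\to x^*$, the time $s_N$ is $\delta$-founding.
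\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:founder}]
Fix $\tau>1$ and an open set $B$, and first let $t=\lfloor(\tau+1)\ell\rfloor$. Let $p_N(\delta)$ be the infimum, over initial configurations, of the probability displayed in (ii). We claim that
\begin{equation}\label{eq:uniform}
\lim_{\delta\to0}\liminf_{N\to\infty}p_N(\delta)\ge\inf_g\prob(\Theta^g_\tau\in B).
\end{equation}
If not, there are $\delta_j\to0$, $N_j\to\infty$ and initial configurations for which the probabilities stay below the right-hand side by a fixed amount. Along a subsequence the profiles converge to some $g$. In the coupling of Lemma~\ref{lem:coupling}, on $\{\Theta^g_\tau\in B\}$, the event in question occurs for all large $j$. Fatou's lemma gives a contradiction.

For general $t$, restart the process at time $t-\lfloor(\tau+1)\ell\rfloor$. A founding time of the restarted process gives one of the original process. Part (i) follows from \eqref{eq:uniform} with $\tau=1+c$ and $B=\R$. In part (ii) we may take $\tau$ as large as we like, and we apply Lemma~\ref{lem:stationary}.
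\end{proof}

\section{Proof of Proposition~\ref{prop:tribe}: the surviving descendants}\label{sec:tribe}

In this section the leader at time $0$ is at the origin, and $n:=t$ and $\theta:=n/\ell-1\in[\delta,1-\delta]$ are deterministic. This agrees with the earlier notation once we have shown that $T=0$. We write $\Phi=\Phi_n$. By \emph{the tree} we mean the full binary tree of descendants of the leader, alive or not. Its root is denoted by $\varnothing$.

\subsection{Random walk estimates}
For $\lambda>0$ define the level $x_\lambda:=\inf\{x:\Phi(x)\le\lambda\}$. Suppose that $z=N^{\beta/\alpha+o(1)}$, with $\beta$ bounded and bounded away from zero. Then
\begin{equation}\label{eq:crude}
(1-q)^{n-1}/h(z+n\ell)\le\prob(S_n>z)\le n/h(z/n),
\end{equation}
and both bounds are $N^{-\beta+o(1)}$. So $\Phi(z)=N^{\theta-\beta+o(1)}$, and for every fixed $\lambda$,
\begin{equation}\label{eq:level}
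x_\lambda=N^{\theta/\alpha+o(1)}.
\end{equation}
Put $y:=x_3/\ell^2$ and $p:=\prob(|X|\le y)$. Then $h(y)=N^{\theta+o(1)}$, $p\to1$, and $ny+n\ell=o(x_3)$.

A vertex of the tree is a \emph{jumper} if its jump is the first on its line to exceed $y$. A vertex of generation $n$ is \emph{simple} if exactly one jump on its line exceeds $y$; it then descends from a unique jumper. The \emph{reduced position} $\Vr(u)$ is the sum of those jumps on the line of $u$ that lie outside $[-y,y]$. For $|u|\le n$ we have $|V(u)-\Vr(u)|\le ny$.

Let $X_i':=X_i\1_{\{X_i<-y\}}$ if $X_i\le y$, and $X_i':=-\infty$ otherwise. Thus $X_i'\le0$ and $\prob(X_i'=0)=p$. Define
\begin{equation}\label{eq:psi}
Z_k:=X_1+X_2'+\dots+X_k',\qquad\psi(z):=\prob(Z_n>z).
\end{equation}
Let $z\ge y$, $1\le k\le n$ and $|u|=n$. By exchangeability, $\psi(z)$ is the probability that $u$ is simple, that its jumper is in generation $k$, and that $\Vr(u)>z$. In particular this probability does not depend on $k$.

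\begin{lemma}\label{lem:levels}
For fixed $0<\lambda\le3$,
\[
\Phi(x_\lambda)\to\lambda\qquad\text{and}\qquad2^n\psi(x_\lambda)\sim\frac{\lambda N}{2\ell-n}.
\]
For fixed $0<\lambda<\lambda'\le3$ we have $\liminf x_\lambda/x_{\lambda'}>1$, and hence $ny+n\ell=o(x_\lambda-x_{\lambda'})$.
\end{lemma}

\begin{proof}
We have $\psi(z)=\E[1/h(z+W)]$, where $W=-X_2'-\dots-X_n'\in[0,\infty]$ and $h(\infty):=\infty$. If $z\to\infty$ and $z'\sim z$, then $h(z'+w)/h(z+w)\to1$ uniformly in $w\in[0,\infty)$, by \eqref{eq:h}. So $\psi(z')\sim\psi(z)$.

Now let $z\sim x_\lambda$. The event $S_n>z$ requires at least one step larger than $y$, so
\[
n\psi(z+ny)\le\prob(S_n>z)\le n\psi(z-ny)+n^2/h(y)^2.
\]
The last term is $N^{-2\theta+o(1)}$, while $\prob(S_n>z)=N^{-\theta+o(1)}$. Hence $\prob(S_n>z)\sim n\psi(x_\lambda)$, and in particular $\Phi(z)\sim\Phi(x_\lambda)$. Since $\Phi(x_\lambda)\le\lambda<\Phi((1-1/\ell)x_\lambda)$, the first two claims follow. Finally $x_\lambda\ge x_{\lambda'}$, and if $x_\lambda\sim x_{\lambda'}$ held along a subsequence, it would force $\lambda=\lambda'$.
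\end{proof}

\subsection{A second moment bound}
The \emph{family} of a jumper $w$ at level $\lambda$ is the set of simple descendants $u$ of $w$ with $\Vr(u)>x_\lambda$. We denote its size by $F_w=F_w(\lambda)$. Families are defined in the tree, without regard to selection.

\begin{lemma}\label{lem:pairs}
Let $w_0$ be a vertex of the tree in generation $i$, and let $I\subseteq(i,n]$. Let $H=\sum_wH_w$, where the sum is over the jumpers $w$ descending from $w_0$ with $|w|\in I$, and $H_w$ is a non-decreasing, non-negative function of $F_w$, the same for all $w$. For $j\ge i$, the sum of $H_wH_{w'}$ over ordered pairs of distinct such jumpers whose most recent common ancestor is in generation $j$ has expectation at most
\[
2^{i-j-1}p^{-j}(\E H)^2.
\]
Consequently, for fixed $i$, $\ \operatorname{Var}H\le o(1)(\E H)^2+\E\sum_wH_w^2$.
\end{lemma}

\begin{proof}
Set $H_w=0$ if $w$ is not a jumper. No jumper is a strict descendant of another. So fix $w$ with $|w|>j$, and let $u$ be the sibling of its ancestor in generation $j+1$. The relevant $w'$ are descendants of $u$. Condition on all jumps other than those of the descendants of $u$. This determines $H_w$.

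The conditional expectation of $H_{w'}$ depends only on the $j$ jumps shared by the lines of $w$ and $w'$. It vanishes if one of them exceeds $y$. It is largest when they all lie in $[-y,y]$, and it is constant on that event, which has probability $p^j$. It is therefore at most $p^{-j}\E H_{w'}$. In each generation after $j$, a fraction $2^{i-j-1}$ of the descendants of $w_0$ descend from $u$. Summing over $w'$ and then over $w$ gives the first claim. The second follows because $\sum_{j\ge i}2^{i-j-1}p^{-j}\to1$.
\end{proof}

Let $D(w_0,I,\lambda)$ be the sum $H$ with $H_w=F_w(\lambda)$. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:mean}
\E D(w_0,I,\lambda)=2^{n-i}|I|\psi(x_\lambda)\sim2^{-i}\lambda N\frac{|I|}{2\ell-n}.
\end{equation}
Fix $w_0$, $\lambda\le3$ and $\eps>0$. If $I\subseteq[(\theta+\eps)\ell,n]$, then every family in the sum has size at most $2^{(1-\eps)\ell}=o(N)$. If also $|I|\ge\eps\ell$, then Lemma~\ref{lem:pairs} and Chebyshev's inequality give
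\begin{equation}\label{eq:lln}
D(w_0,I,\lambda)=\Big(2^{-i}\lambda\frac{|I|}{2\ell-n}+o_\prob(1)\Big)N.
\end{equation}

\subsection{Which families survive}
Throughout this subsection we work on $\I$. We take $0<\eps<\delta/4$ and write $I_\eps:=[(\theta+\eps)\ell,(1-\eps)\ell]$. The following hold whp.
\begin{enumerate}[label=(G\arabic*)]
\item No jump in the first $(\theta-\eps)\ell$ generations of the tree exceeds $y$, and no jump in its first $(1-\eps)\ell$ generations exceeds $a/\ell$.
\item At most $N^{1-\delta/2}$ vertices in generation $n$ of the tree have two or more jumps larger than $y$ on their line.
\item At most $N^{1-\eps/2}$ particles alive at time $n$ have a jump larger than $y$ on their line after generation $(1+\eps)\ell$.
\item $\X_1(j+1)\ge\X_1(j)-\ell$ for all $j<n$.
\end{enumerate}
A union bound shows that (G1) fails with probability at most $N^{-\eps+o(1)}$. The expected number in (G2) is at most $2^nn^2/h(y)^2\le N^{1-\delta+o(1)}$. There are only $2N$ offspring in each generation, so the expected number in (G3) is at most
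\[
\sum_{j>(1+\eps)\ell}\frac{2N}{h(y)}\,2^{n-j}\le N^{1-\eps+o(1)}.
\]
Finally, (G4) holds if at least $N$ of the $2N$ jumps in each generation are at least $-\ell$. This fails with probability at most $n(4q)^N$.

\begin{lemma}\label{lem:above}
For fixed $\lambda\in(0,1)$, on $\I$, the number of particles alive at time $n$ in $(x_\lambda,\infty)$ is at most $(\lambda+o_\prob(1))N$.
\end{lemma}

\begin{proof}
Take $\lambda'\in(\lambda,1)$. On $\I$, at most $N^{1-\delta}$ of these particles lie outside the tree. Each of the others has a jump larger than $y$ on its line, since $x_\lambda>ny$. By (G2), all but $o(N)$ of them are simple, and by Lemma~\ref{lem:levels} these have $\Vr>x_{\lambda'}$. By (G1) and (G3), all but $o(N)$ of them have their jumper in a generation in $[(\theta-\eps)\ell,(1+\eps)\ell]$.

By \eqref{eq:lln}, the generations in $I_\eps$ contribute at most $(\lambda'+o_\prob(1))N$. There are at most $4\eps\ell+2$ other generations. By \eqref{eq:mean}, their expected contribution is at most $5\eps N/\delta$ for large $N$. Apply Markov's inequality, and let $\eps\downarrow0$ and $\lambda'\downarrow\lambda$.
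\end{proof}

\begin{lemma}\label{lem:survive}
Fix $0<\lambda<1<\lambda'\le3$. Then whp on $\I$ we have $x_{\lambda'}<\X_1(n)\le x_\lambda$, and for every jumper $w$ with $|w|\le(1-\eps)\ell$, the whole family of $w$ at level $\lambda$ is alive at time $n$.
\end{lemma}

\begin{proof}
The bound $\X_1(n)\le x_\lambda$ follows from Lemma~\ref{lem:above}. Assume that $\I$, (G1) and (G4) hold, and fix $\kappa\in(0,3]$. We claim that, for large $N$, if some member $u$ of the family at level $\kappa$ of a jumper $w$ with $|w|\le(1-\eps)\ell$ is not alive at time $n$, then
\begin{equation}\label{eq:dichotomy}
\X_1(n)\ge x_\kappa-ny-n\ell.
\end{equation}
Let $u'$ be the first vertex on the line of $u$ that is not alive, and let $j=|u'|$. Then $u'$ is an offspring, and $N$ other offspring of generation $j$ lie in $[V(u'),\infty)$. The reduced position along the line of $u$ increases only at $w$.

If $j<|w|$, then (G1) gives $V(u')\ge x_\kappa-a/\ell-ny>-\delta a$. But on $\I$ there are at most $2^j+N^{1-\delta}<N$ offspring of generation $j$ in $[-\delta a,\infty)$, which is a contradiction. So $j\ge|w|$, and $\X_1(j)\ge V(u')\ge x_\kappa-ny$. Now (G4) gives \eqref{eq:dichotomy}.

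Take $\kappa=\lambda$, and choose $\lambda''\in(\lambda,1)$. Whp on $\I$ we have $\X_1(n)\le x_{\lambda''}<x_\lambda-ny-n\ell$, by Lemmas~\ref{lem:above} and~\ref{lem:levels}. So \eqref{eq:dichotomy} fails, and the families survive.

For the lower bound on $\X_1(n)$, which does not involve $\eps$, take $\kappa\in(1,\lambda')$ and $\eps$ small. By \eqref{eq:lln}, whp $D(\varnothing,I_\eps,\kappa)>N$, so these vertices cannot all be alive. Hence \eqref{eq:dichotomy} holds, and its right-hand side exceeds $x_{\lambda'}$ by Lemma~\ref{lem:levels}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tribe}]
We first establish the claims with $T$ replaced by $0$. Since $\X_1(n)>x_2>ny$ whp on $\I$, the definition of $\I$ and (G2) show that
\begin{equation}\label{eq:simple}
\text{whp on $\I$, all but $2N^{1-\delta/2}$ particles alive at time $n$ are simple vertices of the tree.}
\end{equation}
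Let $\gamma=\delta/3$. By \eqref{eq:crude}, the expected number of vertices in generation $n$ of the tree with position above $a^{1-\gamma}$ is at most $N^{\theta+\gamma+o(1)}\le N^{1-2\gamma+o(1)}$. Together with \eqref{eq:simple} and $\X_1(n)>0$, this proves the assertion in (a).

For (c), fix $w_0\in\{1,2\}^k$, $0<r<r'<1$ and $0<\lambda<1$. Let
\[
I=[\theta\ell+r(2\ell-n),\ \theta\ell+r'(2\ell-n)].
\]
For small $\eps$ we have $I\subseteq I_\eps$ and $|I|\ge\eps\ell$. The largest jump on the line of a simple vertex is made by its jumper. So, by Lemma~\ref{lem:survive}, the simple particles alive at time $n$ with $\omega_i=w_0$, $U_i\in[r,r']$ and $\Vr>x_\lambda$ are whp exactly the vertices counted by $D(w_0,I,\lambda)$. By \eqref{eq:lln} their number is $(2^{-k}(r'-r)\lambda+o_\prob(1))N$.

For $\lambda_-<\lambda<\lambda_+<1$ and large $N$, Lemma~\ref{lem:levels} gives
\[
\Vr(u)>x_{\lambda_-}\ \Longrightarrow\ \Phi(V(u))\le\lambda\ \Longrightarrow\ \Vr(u)>x_{\lambda_+}.
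\]
With \eqref{eq:simple}, it follows that $\nu_{N,k}(\{w_0\}\times[r,r']\times[0,\lambda])\to2^{-k}(r'-r)\lambda$ in probability on $\I$. As $\nu_{N,k}$ has mass at most one, this proves (c).

The claims in (d) about $\X_1(n)$ follow from Lemmas~\ref{lem:survive} and~\ref{lem:levels} and from \eqref{eq:level}. Let $\eta\in(0,1/2)$. By (c), all but a fraction $2\eta+o_\prob(1)$ of the particles lie in $[x_{1-\eta},x_\eta]$. Also $\X_1(n)\le x_{1-\eta/2}$ whp on $\I$, and $x_{1-\eta}-x_{1-\eta/2}$ is at least a constant multiple of $x_{1-\eta}$. So these particles are at distance $N^{\theta/\alpha+o(1)}$ from the leftmost, which completes (d).

Finally, the leader at time $0$ has $(1-o_\prob(1))N$ descendants alive at time $n$. By (c) with $k=1$, each of its two children has $(1/2+o_\prob(1))N$. So $T=0$ whp on $\I$.
\end{proof}

\section{Proofs of the optimality results}\label{sec:optimal}
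We keep the notation of Section~\ref{sec:tribe}.

\subsection{The left tail: proof of Theorem~\ref{thm:pareto}}
By Theorem~\ref{thm:main}(c) and (d), for each $\lambda\in(0,1)$ a fraction $\lambda+o_\prob(1)$ of the particles lie to the right of $\X_N(T)+x_\lambda$. Also, whp, $x_{2-\lambda}\le\X_1(t)-\X_N(T)\le x_\lambda$. By Theorem~\ref{thm:main}(a), it is therefore enough to compare $x_\lambda$ with $b$ for deterministic sequences $n\in[(1+\delta)\ell,(2-\delta)\ell]$, with $\delta$ fixed. Lemma~\ref{lem:levels} and \eqref{eq:h} give
\begin{equation}\label{eq:psib}
\psi(x_\lambda)h(b)\to\lambda.
\end{equation}

Suppose that (i) holds. Since $\log y$ is of order $\ell$, we have $n(1-p)\to0$. Also $p^{n-1}\le\psi(x_\lambda)h(x_\lambda)\le1$. So $h(b)/h(x_\lambda)\to\lambda$, and hence $x_\lambda/b\to\lambda^{-1/\alpha}$. This proves (ii) and (iii).

Suppose that (i) fails. Then there are $\kappa>0$ and $z_j\to\infty$ with $\prob(X<-z_j)\ge\kappa/\log z_j$. Take $z=z_j$ and $N=\lceil z^\alpha\rceil$, so that $z>y$ for large $j$. If one of $X_2,\dots,X_n$ is below $-z$, then $Z_n>x_\lambda$ requires $X_1>z$. Since $n-1\ge\ell\ge\alpha\log z$,
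\[
\psi(x_\lambda)\le\frac{(1-\kappa/\log z)^{n-1}}{h(x_\lambda)}+\frac1{h(z)}\le\frac{e^{-\kappa\alpha}+o(1)}{h(x_\lambda)}.
\]
Here we used $h(z)=N^{1+o(1)}$ and $h(x_\lambda)\le N^{1-\delta+o(1)}$. With $\lambda=e^{-\kappa\alpha/2}$, \eqref{eq:psib} gives $x_\lambda\le(e^{-\kappa/2}+o(1))b$. So along this sequence of $N$, a fraction at least $1-\lambda-o_\prob(1)$ of the particles lie to the left of $\X_N(T)+e^{-\kappa/4}b$. Both (ii) and (iii) fail. \qed

\subsection{The sample size: proof of Theorem~\ref{thm:sample}}
We need to know how large the largest families are. Fix $\lambda\in(0,3]$ and put $\mu:=2^n\psi(x_\lambda)$, which is of order $N/\ell$. Let
\[
G_r(z):=\prob(z+X_1'+\dots+X_r'>x_\lambda).
\]
Each $G_r$ is non-decreasing, and $G_{r+1}\ge pG_r$. We take $N$ large enough that $p\ge4/5$. The expected family size of a jumper $w$, given the jumps on its line, is
\[
m_w:=2^{n-|w|}G_{n-|w|}(\Vr(w)).
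\]

\begin{lemma}\label{lem:families}
Fix $A>0$. For large $N$, with sums and counts taken over all jumpers up to generation $n$,
\[
\E\sum_wF_w^2\1_{\{m_w\le A\mu\}}\le9A\mu^2,\qquad\E\,\#\{w:m_w>A\mu\}\le\frac3A,
\]
and $\prob(F_w\le A\mu/2\text{ for all }w)\le576A+o(1)$.
\end{lemma}

\begin{proof}
Let $w$ be a jumper with $|w|=k$, and let $u$ belong to its family. At most $2^{n-k-j}$ vertices $u'$ of generation $n$ have their most recent common ancestor with $u$ in generation $k+j$. Given the jumps on the line of $u$, each of them is in the family with probability at most $G_{n-k-j}(\Vr(w))\le p^{-j}G_{n-k}(\Vr(w))$. Therefore
\begin{equation}\label{eq:F2}
\E[F_w^2\mid\text{jumps on the line of }w]\le m_w^2\sum_{j\ge0}(2p)^{-j}\le3m_w^2.
\end{equation}

Now let $m_k:=2^{n-k}G_{n-k}(Z_k)$ for $1\le k\le n$, and let $\widehat\prob:=\prob(\,\cdot\mid Z_n>x_\lambda)$. Note that $G_{n-k}(Z_k)=\prob(Z_n>x_\lambda\mid Z_1,\dots,Z_k)$. For $\varphi:(0,\infty)\to[0,\infty)$, and with terms having $m_w=0$ or $m_k=0$ omitted, exchangeability gives
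\begin{equation}\label{eq:spine}
\E\sum_wm_w\varphi(m_w)=\sum_{k=1}^n2^k\,\E[m_k\varphi(m_k)]=\mu\,\widehat\E\sum_{k=1}^n\varphi(m_k).
\end{equation}
Since $Z_{k+1}\le Z_k$, we have $m_{k+1}\le m_k/(2p)\le\frac23m_k$. So for every $z>0$,
\begin{equation}\label{eq:geometric}
\sum_km_k\1_{\{m_k\le z\}}\le3z,\qquad\sum_km_k^{-1}\1_{\{m_k>z\}}\le3/z.
\end{equation}
The first two claims follow from \eqref{eq:F2}, \eqref{eq:spine} and \eqref{eq:geometric}.

For the third, put $z=A\mu$. We show that the decreasing sequence $(m_k)$ is unlikely to skip the interval $(z,24z]$. We have $m_n\le1\le z$. Since $m_1=0$ unless $X_1>y$,
\[
\widehat\prob(m_1\le24z)=\frac2\mu\,\E\big[m_1\1_{\{m_1\le24z\}}\big]\le\frac{48A}{h(y)}\to0.
\]
Similarly,
\[
\widehat\prob(m_{k+1}\le z\mid Z_1,\dots,Z_k)=\frac2{m_k}\,\E\big[m_{k+1}\1_{\{m_{k+1}\le z\}}\mid Z_1,\dots,Z_k\big]\le\frac{2z}{m_k}.
\]
By \eqref{eq:geometric}, the $\widehat\prob$-probability that $m_k>24z$ and $m_{k+1}\le z$ for some $k$ is at most $1/4$. So, with $\widehat\prob$-probability at least $1/2$, some $m_k$ lies in $(z,24z]$. By \eqref{eq:spine}, $\E\,\#\{w:m_w>z\}\ge1/(48A)$.

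By \eqref{eq:F2} and the Paley--Zygmund inequality, a jumper with $m_w>0$ has $F_w>m_w/2$ with conditional probability at least $1/12$. So $H:=\#\{w:F_w>z/2\}$ has $\E H\ge1/(576A)$. Lemma~\ref{lem:pairs} and Chebyshev's inequality give $\prob(H=0)\le1/\E H+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
(a) By \eqref{eq:transfer} and Proposition~\ref{prop:founder}(i), it is enough to prove the claim whp on $\I$, in the setting of Section~\ref{sec:tribe}. Take $\lambda=3$. Whp on $\I$ we have $\X_1(n)>x_2$, so every simple particle alive at time $n$ belongs to a family. By \eqref{eq:simple} and $M=o(\ell)$, whp on $\I$ all the sampled particles belong to families.

A given pair of particles is in the sample with probability at most $M^2/N^2$. By Lemma~\ref{lem:families} and Markov's inequality, $\sum_wF_w^2\le A^2\mu^2$ with probability at least $1-12/A$. So the probability that two sampled particles are in the same family is at most $12/A+O(A^2M^2/\ell^2)$. Letting $N\to\infty$ and then $A\to\infty$ shows that it tends to zero.

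Next consider pairs in different families that have a common ancestor in generation $k_N$. We have $\E\sum_wF_w=n\mu=O(N)$ and $2p\ge2^{2/3}$. By Lemma~\ref{lem:pairs}, the expected number of such pairs is at most
\[
(n\mu)^2\sum_{j\ge k_N}2^{-j-1}p^{-j}=O\big(N^22^{-2k_N/3}\big).
\]
The sample contains one with probability $O(M^22^{-2k_N/3})$, which tends to zero.

\medskip
(b) We begin in the setting of Section~\ref{sec:tribe}, with $\lambda=1/2$ and $\eps<\delta/4$. By Lemma~\ref{lem:families}, with probability at least $1-576A-o(1)$ some jumper $w$ has $F_w>A\mu/2\ge AN/(5\ell)$. Since $F_w\le2^{n-|w|}$, it satisfies $|w|\le\theta\ell+O(\log\ell)\le(1-\eps)\ell$. By Lemma~\ref{lem:survive}, whp on $\I$ its whole family is alive at time $n$. By (G1), whp $|w|>(\theta-\eps)\ell=n-(1+\eps)\ell$.

Return to the original process and let $\eta>0$. Choose $\delta$ by Proposition~\ref{prop:founder}(i), and then $A$ so small that $2\delta^{-\alpha}\cdot576A<\eta$. Neither choice depends on $\eps$. By \eqref{eq:transfer}, with probability at least $1-2\eta-o(1)$, some particle at time $\lfloor t-(1+\eps)\ell\rfloor$ has at least $AN/(5\ell)$ descendants alive at time $t$. This holds for all small $\eps$, and hence for all $\eps\in(0,1)$.

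The number of sampled particles among these descendants is hypergeometric with mean at least $AM/(5\ell)$. By Poisson approximation and monotonicity, the probability that it is at least two is bounded away from zero if $\liminf M/\ell>0$, and tends to one if $M/\ell\to\infty$. Take $\eta=1/4$ in the first case, and let $\eta\to0$ in the second.
\end{proof}

\subsection{The range of times: proof of Proposition~\ref{prop:range}}
Start with one particle at $0$ and all the others at $-\ell^2a$, and use the final time $t+1$. Choose $\delta$ with $1+\delta<\tau<2-\delta$. An offspring that does not descend from the leader can reach $-\delta a$ within $2\ell$ steps only by a jump larger than $\ell a/3$. Such a jump occurs with probability at most $4N\ell/h(\ell a/3)\to0$. So $\prob(\I)\to1$.

By Proposition~\ref{prop:tribe}, each of the two children of the leader has $(1/2+o_\prob(1))N$ descendants alive at time $t+1$. Conditioning on the configuration at time $1$, we find deterministic configurations from which two distinct initial particles each have $(1/2+o_\prob(1))N$ descendants alive at time $t$. These configurations have the required property. \qed

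\section{Glossary of notation}\label{sec:glossary}
\begin{center}
\begin{tabular}{lp{9.2cm}l}
\toprule
\textbf{Notation}&\textbf{Meaning}&\textbf{Defined in}\\
\midrule
$\ell$, $a$&time scale, and scale of the largest jumps&Section 1.2\\
$\xi_u$, $V(u)$, $|u|$&jump, position and generation of a vertex&Section 2.1\\
$T$, $n$, $\theta$&time of the common ancestor; $n=t-T=(1+\theta)\ell$&\eqref{eq:T}\\
$R$, $\Theta$&stationary stairs process, and time since its last jump&\eqref{eq:R}\\
$\Phi_n$&asymptotic proportion of particles above a level&\eqref{eq:Phi}\\
$b$&scale of the bulk in the Pareto case&\eqref{eq:b}\\
$\I$&the initial leader is $\delta$-isolated&Proposition~\ref{prop:tribe}\\
$g$, $R^g$&initial profile, and stairs process started from it&Section 3.1\\
$x_\lambda$, $y$, $p$&level at which $\Phi_n\approx\lambda$; $y=x_3/\ell^2$; $p=\prob(|X|\le y)$&Section 5.1\\
$\Vr(u)$&position with the jumps in $[-y,y]$ left out&Section 5.1\\
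$\psi(z)$&probability of ending above $z$ by one jump at a given step&\eqref{eq:psi}\\
$F_w$, $m_w$&family size of a jumper, and its conditional mean&Sections 5.2, 6.2\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.} 298 (2010), 323--342.
\bibitem{BM} J.~B\'erard and P.~Maillard. The limiting process of $N$-particle branching random walk with polynomial tails. \emph{Electron. J. Probab.} 19 (2014), no.~22, 1--17.
\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997), 2597--2604.
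\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007), 041104.
\bibitem{Dur} R.~Durrett. Maxima of branching random walks. \emph{Z. Wahrsch. Verw. Gebiete} 62 (1983), 165--170.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{PRT} S.~Penington, M.~I.~Roberts and Zs.~Talyig\'as. Genealogy and spatial distribution of the $N$-particle branching random walk with polynomial tails. \emph{Electron. J. Probab.} 27 (2022), no.~93, 1--65. Statement numbers refer to arXiv:2102.12424.
\bibitem{Res} S.~I.~Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.
\bibitem{Shi} Z.~Shi. \emph{Branching Random Walks}. Lecture Notes in Mathematics 2151, Springer, 2015.
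\bibitem{Sto} J.~Stonner. Large deviations for the branching random walk with heavy-tailed associated random walk -- a principle of one big jump. arXiv:2603.16316, 2026.
\end{thebibliography}

\end{document}
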